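\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal surfaces and the Cheeger constant]{Minimal surfaces and the Cheeger constant of convex co-compact hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Vargas Pallete and Viana that, among quasi-Fuchsian and acylindrical convex co-compact hyperbolic 3-manifolds, exactly the Fuchsian ones have the largest Cheeger constant. The proof tests the Cheeger constant on a single tube around a closed minimal surface.
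\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Gamma\subset PSL(2,\mathbb{C})$ be a discrete, torsion-free, non-elementary group with limit set $\Lambda\subset\mathbb{S}^2$, and suppose that $M=\mathbb{H}^3/\Gamma$ is non-compact. The convex hull of $\Lambda$ projects to the \textit{convex core} $C\subset M$, and $M$ is \textit{convex co-compact} when $C$ is compact. In that case $M$ is the interior of a compact manifold whose boundary $\partial M=(\mathbb{S}^2\setminus\Lambda)/\Gamma$ consists of closed surfaces of genus at least two. The boundary is \textit{incompressible} if each of its components is $\pi_1$-injective.

The basic examples are the \textit{Fuchsian} manifolds. These are the products $\Sigma\times\mathbb{R}$, with $\Sigma$ a closed oriented hyperbolic surface, carrying the metric
\begin{equation}\label{fuchsian}
dr^2+\cosh^2(r)\,g_\Sigma .
\end{equation}
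Their quasi-conformal deformations are called \textit{quasi-Fuchsian}, and have incompressible boundary. One calls $M$ \textit{acylindrical} if $\partial M$ is incompressible and any cylinder in $M$ whose two boundary curves are essential in $\partial M$ can be deformed into $\partial M$, keeping those curves in $\partial M$.

Writing $|\cdot|$ for both area and volume, the \textit{Cheeger constant} of $M$ is
\[
h(M)=\inf_\Omega\frac{|\partial\Omega|}{|\Omega|},
\]
where $\Omega$ runs over the compact regions with smooth boundary. It controls the bottom of the spectrum through Cheeger's inequality $h^2\leq 4\lambda_0$ \cite{C}. By results of Bowen \cite{Bo} and Sullivan \cite{Su}, a quasi-Fuchsian manifold has $\lambda_0\leq1$, with equality only when it is Fuchsian. This gives $h\leq 2$, which is not sharp. The sharp bound was found by Vargas Pallete and Viana. Throughout, $\alpha\approx1.19968$ is the positive root of $\alpha=\coth\alpha$.

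\begin{theorem}[Vargas Pallete--Viana \cite{VV}]\label{main}
Every quasi-Fuchsian or acylindrical convex co-compact hyperbolic 3-manifold $M$ satisfies
\[
h(M)\leq\frac{2}{\alpha},
\]
and equality holds precisely when $M$ is Fuchsian.
\end{theorem}

The proof in \cite{VV} rests on a comparison of isoperimetric profiles \cite{VV2}, which in turn depends on the global minimization of the renormalized volume (see \cite{BBB}). It also uses the volume inequality of Agol, Storm and Thurston \cite{AST}, which is proved by Ricci flow with surgery.

In this note we prove Theorem \ref{main} without any of these results, and without isoperimetric regions. Beyond textbook geometry we use only the classical existence theorem for incompressible minimal surfaces \cite{SY,SU}. The test region is the set of points within distance $\alpha$ of such a surface. Along each normal geodesic, the area element grows no faster than in the model (\ref{fuchsian}). A normal geodesic that stops minimizing before time $\alpha$ adds volume to the region but no boundary area, so it only helps. The same argument covers a larger class of manifolds.

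\begin{corollary}\label{cor}
If $M$ is convex co-compact and $\partial M$ is incompressible, then $h(M)\leq 2/\alpha$, with equality precisely when $\Lambda$ is a round circle.
\end{corollary}

\begin{remark}
Estimating a tube along its minimizing normal geodesics is the method of Heintze and Karcher \cite{HK}, which Gromov applied to isoperimetric hypersurfaces to prove the L\'evy--Gromov inequality \cite{G}. The closest statement to our tube estimate that we know is Sakurai's relative volume comparison for neighborhoods of a boundary \cite[Theorem 1.1]{Sa}. For embedded surfaces, the non-strict inequality in Proposition \ref{tube} could also be deduced from it. Normal coordinates around minimal surfaces in hyperbolic 3-manifolds go back to Uhlenbeck \cite{U}. The computation of $h$ for Fuchsian manifolds is taken from \cite{VV} and is reproved below. Our contribution is the observation that a tube around a minimal surface already yields Theorem \ref{main}, including its equality case.
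\end{remark}

\section{Preliminaries}

\subsection{Cheeger isoperimetric constant}
Our tubes need not have smooth boundary, so we use the definition of $h$ in the following standard form.

\begin{lemma}\label{shell}
Let $M$ be complete and non-compact, let $U\subset M$ be compact, and let $U_\varepsilon$ be its closed $\varepsilon$-neighborhood. Then $h(M)\,|U|\leq\varepsilon^{-1}|U_\varepsilon\setminus U|$ for all $\varepsilon>0$.
\end{lemma}

\begin{proof}
For smooth $f\geq0$ with compact support, the coarea formula and Sard's theorem give
\[
\int_M|\nabla f|=\int_0^\infty|\{f=t\}|\,dt\geq h(M)\int_0^\infty|\{f\geq t\}|\,dt=h(M)\int_M f .
\]
By smoothing, the inequality between the outer terms also holds when $f$ is only Lipschitz. Take $f=\max\{0,\,1-\varepsilon^{-1}\dist(\cdot,U)\}$.
\end{proof}

\subsection{Cheeger constant of warped 3-manifolds}
Since $\cosh\alpha=\alpha\sinh\alpha$, we have $\sinh\alpha\cosh\alpha=\alpha\sinh^2\alpha$. The primitives of $2\cosh^2t$ and $2\sinh^2t$ are $\sinh t\cosh t\pm t$, so
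\begin{equation}\label{integrals}
2\int_0^\alpha\cosh^2t\,dt=\alpha\cosh^2\alpha,
\qquad
2\int_0^\alpha\sinh^2t\,dt=\alpha(\sinh^2\alpha-1).
\end{equation}

\begin{proposition}[\cite{VV}]\label{model}
A Fuchsian manifold has Cheeger constant $2/\alpha$.
\end{proposition}

\begin{proof}
By (\ref{integrals}), the region $\Sigma\times[-\alpha,\alpha]$ has ratio $2/\alpha$. For the lower bound, let $\varphi(r)=\tanh r+r\sech^2r$ and $X=\varphi(r)\,\partial_r$. Then
\[
\diver X=\frac{(\varphi\cosh^2r)'}{\cosh^2r}=2,
\qquad
\varphi'(r)=2\sech^2r\,(1-r\tanh r).
\]
As $\varphi$ is odd and is positive for $r>0$, it follows that $|X|\leq\varphi(\alpha)=\alpha$. The divergence theorem now gives $2|\Omega|\leq\alpha|\partial\Omega|$ for every $\Omega$.
\end{proof}

\section{Proof of the main result}

We use the following classical theorem.

\begin{theorem}[Schoen--Yau \cite{SY}, Sacks--Uhlenbeck \cite{SU}]\label{existence}
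Let $M$ be a convex co-compact hyperbolic 3-manifold and $S$ a closed connected orientable surface of genus at least two. Every $\pi_1$-injective map $S\to M$ is homotopic to a minimal immersion.
\end{theorem}

The theorem is usually stated for compact targets; see also \cite{FHS}, and \cite[Section 6]{HS} for targets with convex boundary. It applies to $M$ because the nearest point retraction onto the compact set $C$ is $1$-Lipschitz and homotopic to the identity, so that minimizing sequences may be taken in $C$. We will not need the surface to be embedded or stable.

The main step is the following estimate.

\begin{proposition}\label{tube}
Let $M$ be a complete non-compact hyperbolic 3-manifold, and let $\iota:\Sigma\to M$ be a minimal immersion of a closed connected orientable surface. Then $h(M)\leq2/\alpha$, and the inequality is strict unless $\iota$ is totally geodesic.
\end{proposition}

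\begin{proof}
Let $N$ be the unit normal bundle of $\iota$. It double covers $\Sigma$, and we give it the induced area measure $dv$. For $v\in N$, let $\gamma_v$ be the geodesic with initial velocity $v$, and let $\pm k(v)$ be the principal curvatures at its foot. The map $(v,t)\mapsto\gamma_v(t)$ has Jacobian
\[
J(v,t)=(\cosh t+k\sinh t)(\cosh t-k\sinh t)=\cosh^2t-k^2\sinh^2t .
\]
By (\ref{integrals}),
\begin{equation}\label{identity}
\frac2\alpha\int_0^\alpha J(v,t)\,dt=J(v,\alpha)+k(v)^2 .
\end{equation}

Put
\[
r=\dist(\cdot,\iota(\Sigma)),\qquad U=\{r\leq\alpha\},\qquad B=\{v\in N: r(\gamma_v(\alpha))=\alpha\}.
\]
If several elements of $B$ give the same vector of $TM$, we keep only one of them. (Cover $N$ by finitely many open sets on which $N\to TM$ is injective, and use the first set in which the vector occurs. Then $B$ remains a Borel set.) For $v\in B$, the segment $\gamma_v|_{[0,\alpha]}$ is a shortest path from $\iota(\Sigma)$ to its endpoint. We record three facts.

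\begin{enumerate}
\item[(a)] \textit{Each point $p$ with $r(p)\geq\alpha$ equals $\gamma_v(r(p))$ for some $v\in B$.} Indeed, a shortest path from $\iota(\Sigma)$ to $p$ is a normal geodesic, and its initial segments are also shortest.

\item[(b)] \textit{$J\geq0$ on $B\times[0,\alpha]$.} Indeed, $J(v,0)=1$, the zeros of $J$ are focal points, and a shortest path has no focal point before its endpoint.

\item[(c)] \textit{The map $(v,t)\mapsto\gamma_v(t)$ sends $B\times(0,\alpha)$ injectively into $U$.} Indeed, $r(\gamma_v(t))=t$ on this set, so $\gamma_v(t)=\gamma_w(s)$ forces $s=t$. If $v\neq w$, then following $\gamma_w$ until time $t$ and $\gamma_v$ afterwards gives a path of length $\alpha$ from $\iota(\Sigma)$ to $\gamma_v(\alpha)$ with a corner. It can be shortened, contrary to $v\in B$.
\end{enumerate}

By Lemma \ref{shell}, fact (a) and the area formula,
\[
h(M)\,|U|\leq\frac1\varepsilon\,\big|\{\alpha<r\leq\alpha+\varepsilon\}\big|
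\leq\int_B\frac1\varepsilon\int_\alpha^{\alpha+\varepsilon}|J(v,t)|\,dt\,dv .
\]
Letting $\varepsilon\to0$ and using (b), we obtain
\begin{equation}\label{area}
h(M)\,|U|\leq\int_BJ(v,\alpha)\,dv .
\end{equation}
On the other hand, (c), the area formula and (\ref{identity}) give
\begin{equation}\label{volume}
\frac2\alpha\,|U|\geq\frac2\alpha\int_B\int_0^\alpha J(v,t)\,dt\,dv=\int_BJ(v,\alpha)\,dv+\int_Bk^2\,dv .
\end{equation}
Subtracting (\ref{area}) from (\ref{volume}),
\[
\Big(\frac2\alpha-h(M)\Big)|U|\geq\int_Bk^2\,dv\geq0 .
\]
Since $|U|>0$, this proves $h(M)\leq 2/\alpha$.

If $h(M)=2/\alpha$, then $k=0$ almost everywhere on $B$, and $B$ has positive measure by (\ref{area}). The zeros of $k$ are those of the Hopf differential of $\iota$, which is holomorphic. Hence $k\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each component of $\partial M$, pushed into $M$, is $\pi_1$-injective. By Theorem \ref{existence} it is homotopic to a minimal immersion, and Proposition \ref{tube} gives $h(M)\leq2/\alpha$. Fuchsian manifolds attain this value by Proposition \ref{model}.

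Suppose now that $h(M)=2/\alpha$. Let $D$ be any component of $\mathbb{S}^2\setminus\Lambda$ and let $G\subset\Gamma$ be its stabilizer, so that $D/G$ is a component of $\partial M$. By Proposition \ref{tube}, the minimal immersion homotopic to $D/G$ is totally geodesic. It therefore lifts to a plane $P\subset\mathbb{H}^3$ on which $G$ acts co-compactly. The circle at infinity of $P$ then lies in $\Lambda$, so $D$ is contained in one of the two round discs that it bounds, say $D'$. The compact surface $D/G$ is an open subset of the connected surface $D'/G$, and so $D=D'$.

Thus all components of $\mathbb{S}^2\setminus\Lambda$ are round discs. The open half-spaces over these discs are disjoint, and their union is the complement of the convex hull of $\Lambda$. It follows that $M\setminus C$ is isometric to $T\times(0,\infty)$ with the metric $dr^2+\cosh^2(r)\,g_T$, where $T$ is a closed, possibly disconnected, hyperbolic surface and $r=\dist(\cdot,C)$. By (\ref{integrals}), the smooth region $\Omega=\{r\leq\alpha\}$ satisfies
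\[
|\Omega|=|C|+|T|\int_0^\alpha\cosh^2t\,dt=|C|+\frac\alpha2\,|\partial\Omega| .
\]
Since $h(M)=2/\alpha$, we must have $|C|=0$. The convex hull of $\Lambda$ contains $P$ and has no volume, so it equals $P$. Hence $\Lambda$ is a round circle.

Finally, consider the plane orthogonal to $P$ along the axis of a non-trivial element of $G$. It projects to a cylinder whose boundary curves are essential in $\partial M$. This cylinder cannot be deformed into $\partial M$, because its lift joins two different components of $\mathbb{S}^2\setminus\Lambda$. So $M$ is not acylindrical. It is therefore quasi-Fuchsian with round limit set, that is, Fuchsian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Up to its last paragraph, the preceding proof uses only that $\partial M$ is incompressible. This gives the inequality and shows that equality forces $\Lambda$ to be a round circle. Conversely, if $\Lambda$ is a round circle, then $M$ is either Fuchsian or the quotient of a Fuchsian manifold by a free isometric involution sending $r$ to $-r$. The field $X$ of Proposition \ref{model} is invariant under such an involution, so $h(M)\geq2/\alpha$ in both cases.
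\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} I. Agol, P. Storm and W. Thurston, \textit{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N. Dunfield, J. Amer. Math. Soc. 20 (2007), 1053--1077.

\bibitem{Bo} R. Bowen, \textit{Hausdorff dimension of quasi-circles}, Publ. Math. IH\'ES 50 (1979), 11--25.

\bibitem{BBB} M. Bridgeman, J. Brock and K. Bromberg, \textit{Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume}, Duke Math. J. 168 (2019), 867--896.

\bibitem{C} J. Cheeger, \textit{A lower bound for the smallest eigenvalue of the Laplacian}, in Problems in Analysis, Princeton Univ. Press, 1970, 195--199.

\bibitem{FHS} M. Freedman, J. Hass and P. Scott, \textit{Least area incompressible surfaces in 3-manifolds}, Invent. Math. 71 (1983), 609--642.

\bibitem{G} M. Gromov, \textit{Paul Levy's isoperimetric inequality}, Appendix C in Metric Structures for Riemannian and Non-Riemannian Spaces, Birkh\"auser, 1999.

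\bibitem{HS} J. Hass and P. Scott, \textit{The existence of least area surfaces in 3-manifolds}, Trans. Amer. Math. Soc. 310 (1988), 87--114.

\bibitem{HK} E. Heintze and H. Karcher, \textit{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 451--470.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \textit{Minimal immersions of closed Riemann surfaces}, Trans. Amer. Math. Soc. 271 (1982), 639--652.

\bibitem{Sa} Y. Sakurai, \textit{Rigidity of manifolds with boundary under a lower Ricci curvature bound}, arXiv:1404.3845.

\bibitem{SY} R. Schoen and S.-T. Yau, \textit{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem{Su} D. Sullivan, \textit{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

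\bibitem{U} K. Uhlenbeck, \textit{Closed minimal surfaces in hyperbolic 3-manifolds}, in Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 147--168.

\bibitem{VV} F. Vargas Pallete and C. Viana, \textit{Cheeger constant of convex co-compact hyperbolic 3-manifolds}, arXiv:2311.12162.

\bibitem{VV2} F. Vargas Pallete and C. Viana, \textit{Isoperimetric interpretation for the renormalized volume of convex co-compact hyperbolic 3-manifolds}, Amer. J. Math. 147 (2025), no. 1.

\end{thebibliography}

\end{document}
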